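\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\cC}{\mathcal C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Sharp running times for extension hypergraphs]{Sharp running times for bootstrap percolation of extension hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a $k$-graph $F$, the $F$-process repeatedly adds to a $k$-graph all $k$-sets that complete a copy of $F$. Let $M_F(n)$ be the largest number of steps it can take on $n$ vertices. Liu, Sch\"ulke, and Zhang proved that $M_F(n)$ is bounded independently of $n$ if $k\ge3$ and $F$ is the $k$-extension of a graph.

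We determine the order of the optimal bound. For $n\ge 4kt^2$, the maximum of $M_F(n)$ over the extensions of $t$-vertex graphs is $\Theta(t^3)$ if $k=3$ and $\Theta(t^2)$ if $k\ge4$, with absolute constants. We also treat $k$-extensions of $r$-graphs for all $k>r\ge2$. They all have bounded running time if and only if $k\ge 2r$ or $(r,k)=(2,3)$. In these cases we find the order of the optimal bound in terms of the number of edges, and in the others we show that the optimal exponent of $n$ is $2r-k$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ and $H_0$ be $k$-uniform hypergraphs, or \emph{$k$-graphs}. In the \emph{$F$-process} $(H_i)_{i\ge0}$, one obtains $H_{i+1}$ from $H_i$ by simultaneously adding every $k$-set $g\subseteq V(H_0)$ that lies in a copy of $F$ in $H_i\cup\{g\}$. The \emph{running time} is the least $\tau$ with $H_\tau=H_{\tau+1}$, and $M_F(n)$ denotes its maximum over all $H_0$ with $n$ vertices. The process goes back to Bollob\'as~\cite{B}, who also raised the problem of estimating $M_F(n)$.

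For graphs, Bollob\'as, Przykucki, Riordan, and Sahasrabudhe~\cite{BPRS} and Matzke~\cite{M} found that $M_{K_4}(n)=n-3$, while Balogh, Kronenberg, Pokrovskiy, and Szab\'o~\cite{BKPS} showed that cliques on at least six vertices have quadratic running time. At the other extreme, Fabian, Morris, and Szab\'o~\cite{FMS} proved that trees on $t$ vertices have running time $O(t^2)$. Their survey~\cite{FMS26} describes many further results.

For $k\ge3$, every complete $k$-graph with more than $k$ vertices has running time $\Theta(n^k)$. This is due to Noel and Ranganathan~\cite{NR} for at least $k+2$ vertices, and to Hartarsky and Lichev~\cite{HL} and Espuny D\'iaz, Janzer, Kronenberg, and Lada~\cite{EJKL} for $k+1$ vertices. Liu, Nie, Piga, and Sch\"ulke~\cite{LNPS} bounded $M_F(n)/\binom nk$ for every $F$ in terms of Tur\'an densities.

Given an $r$-graph $G$ and $k>r$, the \emph{$k$-extension} $F^{(k)}(G)$ arises by adding $k-r$ new vertices to each edge of $G$, with different edges receiving disjoint sets. Liu, Sch\"ulke, and Zhang~\cite{LSZ} proved that $M_{F^{(k)}(G)}(n)\le C_{k,t}$ for all $k\ge3$ and all graphs $G$ on $t$ vertices. Their constant is not explicit, and their argument requires it to be superexponential in $t$. From below, they showed that the star on $t$ vertices has running time at least $t-1$. Our first result closes this gap. It also shows that $k=3$ behaves differently from all larger uniformities.

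\begin{theorem}\label{thm:graphs}
Let $k\ge3$, $t\ge100$, and $n\ge4kt^2$. Then
\[
\max_G M_{F^{(k)}(G)}(n)=\begin{cases}\Theta(t^3)&\text{if }k=3,\\ \Theta(t^2)&\text{if }k\ge4,\end{cases}
\]
where $G$ ranges over the graphs on $t$ vertices and the implied constants are absolute.
\end{theorem}

For smaller $n$ the trivial bound $\binom nk\le(4kt^2)^k$ applies, so $C_{k,t}$ can be taken polynomial in $t$ for all $n$ at once. In that form the exponent has to grow linearly with $k$. In particular, Theorem~\ref{thm:graphs} needs some lower bound on $n$.

\begin{proposition}\label{prop:small}
For every $k\ge6$ there are infinitely many $t$ such that the $k$-extension $F$ of the perfect matching on $t$ vertices satisfies $M_F(|V(F)|)\ge(t/(4k))^{\lfloor k/2\rfloor}$.
\end{proposition}

Our second result covers extensions of hypergraphs. Let $\mu_{r,k}(m)$ be the supremum of $\limsup_{n\to\infty}M_{F^{(k)}(G)}(n)$ over all $r$-graphs $G$ with at most $m$ edges.

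\begin{theorem}\label{thm:hyper}
Let $k>r\ge2$ and let $m$ be large in terms of $r$. Then
\[
\mu_{r,k}(m)=\begin{cases}\Theta_r(m^r)&\text{if }k\ge2r,\\ \Theta(m^{5/2})&\text{if }(r,k)=(2,3),\\ \infty&\text{otherwise.}\end{cases}
\]
In the last case, $M_{F^{(k)}(G)}(n)=O_G(n^{2r-k})$ for every $r$-graph $G$, and this fails for every smaller exponent.
\end{theorem}

Both theorems follow from the next two statements. Recall that a graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbours.

\begin{theorem}\label{thm:upper}
Let $k>r\ge2$, let $G$ be an $r$-graph with $t$ vertices and $m\ge1$ edges, let $F=F^{(k)}(G)$, and let $n\ge2|V(F)|$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $k\ge2r$, then $M_F(n)=O_r(t^r+m^{r-1})$.
\item If $k<2r$, then $M_F(n)=O_G(n^{2r-k})$.
\item If $(r,k)=(2,3)$, $G$ is $d$-degenerate, and $n\ge12t^2$, then $M_F(n)=O(dt^2)$.
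\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:lower}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $k\ge3$, $h\ge1$, and $p\ge2$, where $h=1$ if $k\ge4$. There is a $68h$-degenerate graph $G$ with $t=68h+6p+5$ vertices and $O(h^2+p)$ edges such that $M_{F^{(k)}(G)}(n)\ge hp(p+1)/2$ for all $n\ge4kt^2$.
\item Let $k>r\ge3$ and let $m$ be large in terms of $r$. There is an $r$-graph $G$ with at most $m$ edges such that $M_{F^{(k)}(G)}(n)=\Omega_r(m^r)$ for all large $n$.
\item Let $3\le r<k<2r$ and $0<\eps<1$. If $G$ is a sufficiently large complete $r$-graph, then $M_{F^{(k)}(G)}(n)\ge\lfloor n^{2r-k-\eps}\rfloor$ for all large $n$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:graphs} and~\ref{thm:hyper}]
Isolated vertices of $G$ do not affect the process as long as $n\ge|V(F^{(k)}(G))|$, so we may add or delete them.

The upper bounds in Theorem~\ref{thm:graphs} are Theorem~\ref{thm:upper}(a) with $m\le t^2/2$ and Theorem~\ref{thm:upper}(c) with $d=t$. For the lower bounds apply Theorem~\ref{thm:lower}(a) with $h=\lfloor t/100\rfloor$ if $k=3$ and $h=1$ otherwise. The largest $p$ with $68h+6p+5\le t$ satisfies $p\ge t/30$.

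For the upper bounds in Theorem~\ref{thm:hyper} we may assume $t\le rm$, and a graph with $m$ edges is $\lfloor\sqrt{2m}\rfloor$-degenerate. For the lower bounds with $r=2$ take $p=\Theta(m)$ in Theorem~\ref{thm:lower}(a), with $h=\Theta(\sqrt m)$ if $k=3$. For $r\ge3$ use Theorem~\ref{thm:lower}(b) and~(c).
\end{proof}

The choice $h=\lfloor d/100\rfloor$ shows in the same way that Theorem~\ref{thm:upper}(c) is sharp whenever $100\le d\le t$. We make no effort to optimise constants. We leave open whether $\eps$ can be removed from Theorem~\ref{thm:lower}(c) when $k\le 2r-2$, and what the optimal exponent of $t$ is in Theorem~\ref{thm:upper}(a) when $r\ge3$.

After fixing notation in Section~\ref{sec:notation}, we prove Theorem~\ref{thm:upper} in Section~\ref{sec:upper}, Theorem~\ref{thm:lower} in Section~\ref{sec:lower}, and Proposition~\ref{prop:small} in Section~\ref{sec:small}.

\subsection*{Overview of the proofs}
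Each copy of $F^{(k)}(G)$ has a copy of $G$ as its center. A long process yields a long sequence of centers, none of which can be built from the earlier ones. Each of them therefore has new edges that are poorly supported by the earlier centers (Lemma~\ref{lem:charge}), and a sunflower argument in the style of Erd\H os and Rado~\cite{ER} bounds the number of such edges (Lemma~\ref{lem:sunflower}). This settles the case $k\ge2r$. For graphs and $k=3$ it only bounds degrees. There we show that the process is about to end unless the edges of all centers have a vertex cover of size $O(t^2)$ (Lemmas~\ref{lem:collapse} and~\ref{lem:replace}).

Several ingredients come from~\cite{LSZ}: Observation~\ref{obs:ext}, measuring a pair by a matching in its link, finishing the process from many vertices of large degree, and exchanging a vertex between two centers. The counting arguments below take the place of the hierarchy of constants and the tournament argument used there.

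The lower bounds are chain constructions in the sense of~\cite{BPRS,M,BKPS}. For graphs, two cycles rotate against each other through $\Theta(t^2)$ positions. If $k=3$, then $\Theta(t)$ such pairs of cycles can be attached to a common core and run one after another. For Theorem~\ref{thm:lower}(b) we let the process simulate a clique process, in the spirit of a construction in~\cite{FMS}. For Theorem~\ref{thm:lower}(c) we choose the chain at random, as was done for graph cliques in~\cite{BPRS}.

\section{Notation}\label{sec:notation}

We write $[a]=\{1,\dots,a\}$, and $V^{(a)}$ for the family of $a$-subsets of $V$. Small sets are written without braces. Throughout, $G$ is an $r$-graph with $t$ vertices and $m\ge1$ edges, and $F=F^{(k)}(G)$, so that $|V(F)|=t+(k-r)m$. The process runs on a set $V$ of $n\ge|V(F)|$ vertices, and we identify $k$-graphs on $V$ with their edge sets.

A \emph{copy of $G$} is any $r$-graph $C$ isomorphic to $G$ with $V(C)\subseteq V$. We put
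\[
\Ext(C)=\{g\in V^{(k)}: g\cap V(C)\in E(C)\}.
\]
A \emph{petal} of $e\in E(C)$ in a $k$-graph $H$ is a $(k-r)$-set $Y\subseteq V\setminus V(C)$ with $e\cup Y\in H$. We call $C$ a \emph{center} of $H$ if its edges have pairwise disjoint petals in $H$, and a \emph{near-center} if this holds for all its edges except possibly one.

In this language, a $k$-set $g\notin H_i$ belongs to $H_{i+1}$ if and only if $g\in\Ext(C)$ for some copy $C$ whose edges other than $g\cap V(C)$ have pairwise disjoint petals in $H_i$ that avoid $g$. Such a $C$ is a near-center of $H_i$. Moreover, every near-center of $H_i$ is a center of $H_{i+1}$.

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

Let $n\ge2|V(F)|$ and let $(H_i)_{i\ge0}$ be an $F$-process with running time $\tau$. We start from \cite[Observation~3.1]{LSZ}, stated for $r$-graphs.

\begin{observation}\label{obs:ext}
If $C$ is a center of $H_i$, then $\Ext(C)\subseteq H_{i+2}$.
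\end{observation}

\begin{proof}
Let $W$ consist of $V(C)$ and a system of disjoint petals in $H_i$. Every $(k-r)$-subset of $V\setminus W$ is a petal in $H_{i+1}$ of every edge of $C$. Given $g\in\Ext(C)$, there is room in $V\setminus(W\cup g)$ for $m-1$ disjoint such sets. Hence $g\in H_{i+2}$.
\end{proof}

Fix an integer $T$ with $0\le T\le\tau$, to be specified later, and let $L=\lfloor T/5\rfloor$. For each $j\in[L]$ choose an edge of $H_{5j}\setminus H_{5j-1}$ and a center $C_j$ of $H_{5j}$ such that $\Ext(C_j)$ contains this edge. By Observation~\ref{obs:ext}, $C_j$ is not a center of $H_{5j-3}$, whereas $\Ext(C_i)\subseteq H_{5j-3}$ for all $i<j$. Thus
\begin{equation}\label{eq:new}
C_j\text{ is not a center of }\bigcup_{i<j}\Ext(C_i).
\end{equation}

For $e\in\bigcup_jE(C_j)$, the \emph{birth} of $e$ is the least $j$ with $e\in E(C_j)$. Suppose that $i$ is smaller than the birth of $e$ and that $f\in E(C_i)$ satisfies
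\[
e\cap V(C_i)\subseteq f\qquad\text{and}\qquad|f\setminus e|\le k-r.
\]
Then we call the non-empty set $f\setminus e$ a \emph{support} of $e$. Let $\nu(e)$ be the largest number of pairwise disjoint supports of $e$, and set
\[
E_D=\Big\{e\in\bigcup_{j\in[L]}E(C_j):\nu(e)<D\Big\}.
\]
Finally, let $D_s=(r+1)2^st$, and let $\sigma$ be the least non-negative integer with $2^\sigma t\ge m$.

\begin{lemma}\label{lem:charge}
We have $L\le|E_{t+rm}|$ and
\[
L\le|E_{D_0}|+\sum_{s=1}^{\sigma}\frac{|E_{D_s}|}{2^{s-1}t}.
\]
\end{lemma}

\begin{proof}
Fix $j\in[L]$ and list the edges born at $j$ as $e_1,\dots,e_a$ with $\nu(e_1)\le\dots\le\nu(e_a)$. Suppose that $\nu(e_b)>t+r(b-1)$ for all $b\in[a]$. Supports have at most $r$ elements, so we can greedily select pairwise disjoint supports of $e_1,\dots,e_a$ that avoid $V(C_j)$. To the other edges of $C_j$ we assign the empty set.

Now each $e\in E(C_j)$ has been assigned a set $f\setminus e$, where $f\in E(C_i)$ and $e\cap V(C_i)\subseteq f$ for some $i<j$. Enlarge this set to a $(k-r)$-set $Y_e$ using vertices outside $V(C_i)\cup V(C_j)$, keeping all the sets disjoint. This is possible since $n\ge2t+(k-r)m$. Then $(e\cup Y_e)\cap V(C_i)=f$, so $e\cup Y_e\in\Ext(C_i)$. This contradicts~\eqref{eq:new}.

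Hence there is some $b\in[m]$ such that at least $b$ edges born at $j$ lie in $E_{t+rb}$. This gives the first inequality. If $b\le t$, then these edges lie in $E_{D_0}$. Otherwise $2^{s-1}t<b\le2^st$ for some $s\in[\sigma]$, and more than $2^{s-1}t$ edges born at $j$ lie in $E_{D_s}$. Each edge is born only once, so the second inequality follows.
\end{proof}

The next lemma limits the number of poorly supported edges. Put $q=\max\{2r-k,0\}$.

\begin{lemma}\label{lem:sunflower}
For every integer $D\ge t$, each set $S\subseteq V$ with $q\le|S|\le r$ is contained in at most $(5rD)^{r-|S|}$ members of $E_D$.
\end{lemma}

\begin{proof}
The case $|S|=r$ is trivial. By downward induction on $|S|$, it suffices to find for $q\le|S|<r$ a set of at most $5rD$ vertices that meets $e\setminus S$ whenever $S\subseteq e\in E_D$.

Go through these edges in order of birth. Select an edge if its part outside $S$ is disjoint from all edges selected before, and stop once $2D$ edges have been selected. Call the selected edges $f_1,f_2,\dots$ and let $Z=\bigcup_a(f_a\setminus S)$, so that $|Z|\le2rD$. If fewer than $2D$ edges are selected, then $Z$ is as required.

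Otherwise let $j_a$ be the birth of $f_a$ and let $j=j_{2D}$. Consider an edge $e$ with $S\subseteq e\in E_D$. If it is born before $j$, then $e\setminus S$ meets $Z$. If it is born at $j$, then $e\subseteq V(C_j)$. Suppose that it is born after $j$. Whenever $V(C_{j_a})$ misses $e\setminus S$, the set $f_a\setminus S$ is a support of $e$, because its size is $r-|S|\le k-r$. These supports are disjoint and $\nu(e)<D$. So $V(C_{j_a})$ meets $e\setminus S$ for more than $D$ indices $a$, and some vertex of $e\setminus S$ lies in $V(C_{j_a})$ for more than $D/r$ indices $a$. At most $2rt$ vertices have the latter property. Together with $Z$ and $V(C_j)$ they form a set of size at most $2rt+2rD+t\le5rD$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(a) and (b)]
Take $T=\tau$, so that $\tau\le5L+4$. If $k\ge2r$, then Lemma~\ref{lem:sunflower} with $S=\emptyset$ gives $|E_D|\le(5rD)^r$ for $D\ge t$. Since $2^\sigma t<2m$ when $\sigma\ge1$, Lemma~\ref{lem:charge} yields
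\[
L=O_r\Big(t^r+\sum_{s=1}^\sigma(2^st)^{r-1}\Big)=O_r(t^r+m^{r-1}).
\]
If $k<2r$, then the two lemmas give $L\le\binom nq\big(5r(t+rm)\big)^{r-q}$ with $q=2r-k$.
\end{proof}

For the rest of this section let $(r,k)=(2,3)$ and $n\ge12t^2$, and let $G$ be $d$-degenerate, where we may assume $1\le d\le t$. Note that $m\le dt$. Petals are now single vertices. Let $B_i$ be the graph formed by the edges of all centers of $H_i$. We first give a condition under which the process ends quickly.

\begin{lemma}\label{lem:collapse}
Let $E\subseteq B_i$ be a set of edges with maximum degree at most $\Delta$ and with a vertex cover $A$. If $|E|>16d(t\Delta+|A|)$, then $\tau\le i+8$.
\end{lemma}

\begin{proof}
For each $f\in E$ fix a center $C_f$ of $H_i$ with $f\in E(C_f)$. Let $P$ be the set of vertices that lie in $V(C_f)$ for more than $|E|/(6d)$ edges $f\in E$. Then $|P|\le6dt$. By moving the ends of one edge to the front of a degeneracy ordering, we obtain an ordering $v_1,\dots,v_t$ of $V(G)$ in which $v_1v_2\in E(G)$ and every vertex has at most $d+2\le3d$ earlier neighbours.

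We claim that every pair $xy\subseteq V\setminus P$ lies in $B_{i+3}$. Map $v_1$ to $x$ and $v_2$ to $y$. Suppose that $v_1,\dots,v_{j-1}$ have been embedded into $V\setminus P$, and that all edges among them except $xy$ have received distinct petals in $H_{i+2}$. At most $t+m\le2dt$ vertices have been used.

Discard every $f\in E$ that meets $P$ or contains a used vertex. This removes at most $8dt\Delta$ edges. Also discard every $f$ for which $V(C_f)$ contains the image of an earlier neighbour of $v_j$. As these images are not in $P$, this removes at most $|E|/2$ edges. More than $3d|A|$ edges remain, so some $a\in A$ lies in at least $3d$ of them. Map $v_j$ to $a$. If $aw$ is a remaining edge and $u$ is the image of an earlier neighbour of $v_j$, then $auw\in\Ext(C_{aw})\subseteq H_{i+2}$. So we can use distinct such vertices $w$ as petals of the new edges. In the end we obtain a near-center of $H_{i+2}$ containing $xy$, which proves the claim.

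By Observation~\ref{obs:ext}, each pair in $V\setminus P$ lies in at least $n-t$ edges of $H_{i+5}$. Thus every copy of $G$ inside $V\setminus P$ is a center of $H_{i+5}$. Since $n\ge|P|+|V(F)|+3$, it follows that $H_{i+7}$ contains every triple with at least two vertices outside $P$. Finally, given any triple $xyz$, take a copy of $G$ with $xy$ as an edge, and choose its other vertices and the petals of its other edges in $V\setminus(P\cup xyz)$. This shows that $xyz\in H_{i+8}$. Hence $H_{i+8}$ is complete.
\end{proof}

Next we exchange vertices between centers in order to produce large degrees.

\begin{lemma}\label{lem:replace}
Let $U$ be the set of vertices of degree at least $100t^2$ in $B_{i+2}$, and let $W$ be the set of vertices that have a $B_i$-neighbour outside $U$. Then $|W|\le214t^2$.
\end{lemma}

\begin{proof}
Call a vertex \emph{big} if its degree in $B_i$ is at least $4t$, and \emph{small} otherwise. For each big vertex $v$ fix $4t$ edges of $B_i$ at $v$, and for each of them a center of $H_i$ containing it. Call $x$ \emph{exceptional for $v$} if $x$ lies in more than $2t$ of these $4t$ centers, counted with multiplicity. At most $2t$ vertices are exceptional for $v$. For any other vertex $x$, Observation~\ref{obs:ext} shows that $vx$ lies in at least $2t$ edges of $H_{i+2}$.

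For each $a\in W$ fix a vertex $b_a\notin U$ and a center $C_a$ of $H_i$ with $ab_a\in E(C_a)$. Let $N_a$ be the set of small neighbours of $a$ in $C_a$. Let $Q_a$ consist of the vertices of $C_a$, the $B_i$-neighbours of its small vertices, and the vertices exceptional for one of its big vertices. Then $|Q_a|\le t+4t^2+2t^2\le7t^2$. Call $a,a'\in W$ \emph{compatible} if $a'\notin Q_a$ and $a\notin Q_{a'}$. In that case
\begin{equation}\label{eq:compatible}
N_{a'}\cap V(C_a)=\emptyset=N_a\cap V(C_{a'}).
\end{equation}

Suppose that $a$ and $a'$ are compatible and $|N_a|\le|N_{a'}|$. We claim that the copy obtained from $C_a$ by replacing $a$ with $a'$ is a center of $H_{i+2}$. To the edges $a'v$ with $v\in N_a$ assign distinct petals $w\in N_{a'}$. By~\eqref{eq:compatible}, these lie outside the new copy and satisfy $a'vw\in\Ext(C_{a'})\subseteq H_{i+2}$. Each edge $a'v$ with $v$ big lies in at least $2t$ edges of $H_{i+2}$, so these edges can be given further distinct petals greedily. The remaining edges belong to $C_a$, and any unused vertices outside $V(C_a)\cup\{a'\}$ serve as their petals. This proves the claim, and so $a'b_a\in B_{i+2}$.

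We may assume $W\ne\emptyset$. There are at least $\binom{|W|}2-7t^2|W|$ compatible pairs. Hence some $a\in W$ can be replaced by at least $(|W|-1)/2-7t^2$ different vertices $a'$. As $b_a\notin U$, this number is less than $100t^2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(c)]
We may assume $\tau\ge11$ and take $T=\tau-11$. Let $U$ and $W$ be the sets from Lemma~\ref{lem:replace} for $i=T$.

Suppose that $U$ has a subset $A$ of size $33dt$, and put $\Delta=33d$. For each $a\in A$ in turn, choose $\Delta$ edges of $B_{T+2}$ joining $a$ to vertices outside $A$ that lie in fewer than $\Delta$ edges chosen so far. This is possible, because at most $2|A|$ vertices are unavailable and $2|A|+\Delta\le100t^2$. The chosen edges have maximum degree $\Delta$ and are covered by $A$. Their number is $33^2d^2t>16d(t\Delta+|A|)$. Lemma~\ref{lem:collapse} gives $\tau\le T+10$, a contradiction.

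Therefore $|U|<33dt$, and $U\cup W$ is a vertex cover of $B_T$ of size at most $247t^2$. Let $D\ge t$ be an integer. We have $E_D\subseteq B_T$, and $E_D$ has maximum degree at most $10D$ by Lemma~\ref{lem:sunflower}. Since $\tau>T+8$, Lemma~\ref{lem:collapse} implies
\[
|E_D|\le16d(10tD+247t^2)=O(dtD).
\]
Now Lemma~\ref{lem:charge} and $\sigma\le\lceil\log_2t\rceil$ give $L=O(dt^2+\sigma dt)=O(dt^2)$. Finally, $\tau\le5L+15$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

The three constructions share a framework. Let $\cC$ be a family of copies of $G$, let $B$ be their union, and let $X=V(B)$. A \emph{schedule} is a labelling $\lambda$ of $E(B)$ by non-negative integers such that each edge with a positive label is the unique edge of largest label in some member of $\cC$. Given a schedule, let $\widehat H_s$ consist of all $g\in V^{(k)}$ such that, for some $C\in\cC$, the set $g\cap V(C)$ is an edge of $C$ with label at most $s$.

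\begin{lemma}\label{lem:schedule}
Suppose that $|V\setminus X|\ge(k-r)m$ and that, for every $s\ge0$, each near-center of $\widehat H_s$ is a member of $\cC$ whose labels are at most $s+1$. Then $M_F(n)\ge\max\lambda$.
\end{lemma}

\begin{proof}
Start the process with $H_0=\widehat H_0$. Every edge of $H_{s+1}\setminus H_s$ lies in $\Ext(C)$ for a near-center $C$ of $H_s$, so $H_s\subseteq\widehat H_s$ for all $s$ by induction. On the other hand, induction on $\lambda(e)$ and the definition of a schedule show that $e\cup Y\in H_{\lambda(e)}$ for all $e\in E(B)$ and all $(k-r)$-sets $Y\subseteq V\setminus X$. If $\lambda(e)>0$, then $e\cup Y\notin\widehat H_{\lambda(e)-1}$, so this edge is added exactly at step $\lambda(e)$.
\end{proof}

To check the hypothesis of the lemma, we fix a near-center $C$ of $\widehat H_s$. All its edges except one, the \emph{free} edge, have pairwise disjoint petals $Y_e$. For each non-free edge $e$ choose $C_e\in\cC$ such that $f_e=(e\cup Y_e)\cap V(C_e)$ is an edge of $C_e$ with label at most $s$. Call $e$ \emph{direct} if $f_e=e$ and \emph{indirect} otherwise. We use the following immediate facts throughout.
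\begin{itemize}
\item We have $e\cap V(C_e)\subseteq f_e$ and $|e\cap f_e|\ge2r-k$.
\item The edge $e$ is direct if and only if $e\subseteq V(C_e)$. A direct edge belongs to $B$ and has label at most $s$.
\item If $e$ is indirect, then $f_e$ contains a vertex $w_e\in Y_e$. The vertices $w_e$ are distinct and lie outside $V(C)$.
\end{itemize}

\begin{observation}\label{obs:spanning}
If all members of $\cC$ have vertex set $X$ and $G$ has minimum degree at least $3r$, then $V(C)=X$ and all non-free edges of $C$ are direct.
\end{observation}

\begin{proof}
Let $j=|V(C)\setminus X|=|X\setminus V(C)|$. At least $3j$ edges of $C$ are not contained in $X$, and all but at most one of them are indirect. Their vertices $w_e$ lie in $X\setminus V(C)$. Hence $3j-1\le j$, so $j=0$.
\end{proof}

A parity argument will allow us to ignore the free edge.

\begin{observation}\label{obs:parity}
Let $\Gamma$ and $\Gamma'$ be graphs on the same vertex set with equally many edges, such that all degrees in both graphs have the same parity. If at most one edge of $\Gamma'$ is missing from $\Gamma$, then $\Gamma=\Gamma'$.
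\end{observation}

\begin{proof}
The symmetric difference has at most two edges and only even degrees, so it is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
The \emph{core} $K$ is the disjoint union of a set $Z$ of size $40h$ and of sets $L_{i,c}$ of size $2c+2$, for $i\in[h]$ and $c\in[4]$. Thus $|K|=68h$. Let $\Gamma$ be the graph on $K$ whose non-edges are exactly the pairs between $L_{i,c}$ and $L_{i,c'}$, for $i\in[h]$ and $c\ne c'$. The complement of $\Gamma$ has only even degrees. Apart from the isolated vertices in $Z$, it consists of $h$ complete $4$-partite graphs with parts of sizes $4,6,8,10$. So every automorphism of $\Gamma$ maps $(L_{1,c})_{c\in[4]}$ to $(L_{i,c})_{c\in[4]}$ for some $i$, and every $i$ occurs.

For each $i\in[h]$ take a new set $R_i$ carrying two disjoint cycles, $(x_{i,a})_{a\in\ZZ_{3p}}$ and $(y_{i,a})_{a\in\ZZ_{3p+3}}$. For $c\in[3]$ let $R_{i,c}$ consist of the $2p+1$ vertices of $R_i$ with $a\equiv c\pmod3$. We call $c$ their \emph{colour}. Put $\ell=p(p+1)/2$ and
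\[
e_{i,j}=x_{i,3j}\,y_{i,3j}\qquad(j\in\ZZ).
\]
By the Chinese remainder theorem, $e_{i,j}=e_{i,j'}$ if and only if $j\equiv j'\pmod{2\ell}$. Define the \emph{gates} by letting $R_{1,4}$ be a pair of new vertices and setting $R_{i,4}=e_{i-1,\ell}$ for $i\ge2$.

Let $X_i=K\cup R_i\cup R_{i,4}$. For $i\in[h]$ and $-\ell\le j<\ell$, let $C_{i,j}$ be the graph on $X_i$ consisting of
\begin{itemize}
\item the graph $\Gamma$ and the two cycles on $R_i$,
\item all pairs between $L_{i,c}$ and $R_{i,c}$, for each $c\in[4]$, and
\item the three \emph{special} edges $R_{i,4}$, $e_{i,j}$, and $e_{i,j+1}$.
\end{itemize}
These graphs form $\cC$, and they are all isomorphic to $G=C_{1,0}$. The graph $G$ has $t=68h+6p+5$ vertices and minimum degree $6$, and its vertices outside $K$ have degree at most $11$. So it is $68h$-degenerate and has $O(h^2+p)$ edges. Since $|X|\le t^2$, we have $|V\setminus X|\ge(k-2)m$.

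Set $\lambda(e_{i,j})=(i-1)\ell+|j|$ for $0<|j|\le\ell$, and give all other edges label $0$. The gate $R_{i,4}$ then has label $(i-1)\ell$. This is a schedule with largest label $h\ell$. In each $C_{i,j}$ the non-special edges have label $0$, and the two largest labels of special edges are consecutive integers.

Let $C$ be a near-center of $\widehat H_s$ and let $\varphi\colon G\to C$ be an isomorphism. By Lemma~\ref{lem:schedule} it suffices to show that $C=C_{i,j}$ for some $i,j$ and that its non-free special edges are direct. If $k\ge4$, then $h=1$, and by Observation~\ref{obs:spanning} all non-free edges are direct.

\smallskip
\noindent\emph{Step 1: $|\varphi(Z)\cap Z|\ge3$.}
Every non-free edge of $C$ meets $X$, and every non-free edge inside $R_i\setminus e_{i,\ell}$ is direct. For $k=3$ this holds because $V(C_e)$ meets $e$, and $X_i$ is the only one of $X_1,\dots,X_h$ that meets $R_i\setminus e_{i,\ell}$. Also, $B[R_i]$ is triangle-free.

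After deleting one vertex from $\varphi(Z)$, we have a clique of $C$ that avoids the free edge. It has at most one vertex outside $X$, at most two in $R_{1,4}$, at most four in each $R_i$, and at most $28h$ in $K\setminus Z$. So at least $40h-4-32h\ge4$ of its vertices lie in $Z$.

\smallskip
\noindent\emph{Step 2: a counting argument.}
Let $A\subseteq K\cap V(C)$ with $|A|\ge3$, and let $Q\subseteq V(C)$ be completely joined to $A$ in $C$. Suppose that $|Q^*|=|Q|$ and that all $B$-neighbours of vertices of $A$ lie in $Q^*\cup(V(C)\setminus Q)$. We claim that $Q=Q^*$.

Let $j=|Q\setminus Q^*|=|Q^*\setminus Q|$. The at least $3j$ edges $e=uv$ with $u\in A$ and $v\in Q\setminus Q^*$ are not in $B$, so all but at most one are indirect. For these we have $u\in K\subseteq V(C_e)$ and hence $f_e=uw_e$. Thus $w_e$ is a $B$-neighbour of $u$ outside $V(C)$, and so $w_e\in Q^*\setminus Q$. This gives $3j-1\le j$, that is, $j=0$.

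\smallskip
\noindent\emph{Step 3: $V(C)=X_i$ for some $i$.}
Apply Step~2 to $A=\varphi(Z)\cap Z$, $Q=\varphi(K)\setminus A$, and $Q^*=K\setminus A$. All $B$-neighbours of $Z$ lie in $K$, so we get $\varphi(K)=K$. Non-free edges inside $K$ are direct and $B[K]=\Gamma$. By Observation~\ref{obs:parity}, $\varphi$ restricts to an automorphism of $\Gamma$. Hence there is some $i$ with $\varphi(L_{1,c})=L_{i,c}$ for all $c\in[4]$.

All $B$-neighbours of $L_{i,c}$ lie in $K\cup R_{i,c}$. So Step~2 with $A=L_{i,c}$, $Q=\varphi(R_{1,c})$, and $Q^*=R_{i,c}$ gives $\varphi(R_{1,c})=R_{i,c}$ for all $c\in[4]$. In particular, $V(C)=X_i$.

\smallskip
\noindent\emph{Step 4: $C=C_{i,j}$ for some $j$.}
We first check that a non-free edge $e$ of $C$ is direct if $e\subseteq R_i$ or $e=R_{i,4}$. We may assume $k=3$, so that $f_e$ meets $e$. If $e\subseteq R_i$ were indirect, then $w_e$ would be a $B$-neighbour of $R_i$ outside $X_i$, and there is no such vertex. If $e=R_{i,4}$, then each of $X_1,\dots,X_h$ contains both vertices of $e$ or neither, so $e\subseteq V(C_e)$.

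The only edges of $B[R_i]$ joining different colours are the cycle edges. By Observation~\ref{obs:parity}, $\varphi$ therefore maps the two cycles on $R_1$ onto those on $R_i$. It preserves their lengths and the colours, so there are integers $\alpha,\beta$ with $\varphi(x_{1,a})=x_{i,a+3\alpha}$ and $\varphi(y_{1,a})=y_{i,a+3\beta}$ for all $a$. Choose $j$ with $-\ell\le j<\ell$, $j\equiv\alpha\pmod p$, and $j\equiv\beta\pmod{p+1}$. Then $C=C_{i,j}$, and its non-free special edges are direct.
\end{proof}

For the second construction we use the following theorem of Noel and Ranganathan~\cite{NR}: for every $r\ge3$, the complete $r$-graph $J$ on $r+2$ vertices satisfies $M_J(N)=\Theta_r(N^r)$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Let $R$ be a set of $N$ vertices, where $N$ is large, and let $(J_s)_{s\ge0}$ be a $J$-process on $R$ with running time $M_J(N)$. Take disjoint $(r-1)$-sets $S_1,\dots,S_{3r}$ outside $R$, and let $S$ be the $r$-graph with the edges $S_b\cup\{x\}$ for $b\in[3r]$ and $x\in R$. Let $\cC$ consist of the $r$-graphs $S\cup J'$, where $J'$ is a copy of $J$ in $\bigcup_sJ_s$, and let $G$ be one of them. Give the edges of $S$ label $0$, and give every other edge the least $s$ for which it lies in $J_s$. This is a schedule with largest label $M_J(N)=\Omega_r(N^r)$, and $G$ has $3rN+\binom{r+2}2$ edges.

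Let $C$ be a near-center of $\widehat H_s$ and let $\varphi\colon G\to C$ be an isomorphism. By Observation~\ref{obs:spanning}, $V(C)=X$ and all non-free edges are direct. Each $x\in R$ lies in $3r$ edges of $G$ that pairwise meet only in $x$. In contrast, all edges of $B$ through a vertex of $S_b$ contain $S_b$, and $|S_b|\ge2$. Hence $\varphi(R)=R$.

For each $b$, some set $\varphi(S_b\cup\{x\})$ is an edge of $B$, so $\varphi$ permutes the sets $S_b$. Thus $C=S\cup J'$ for a copy $J'$ of $J$ on $R$ with at most one edge outside $J_s$. Then $J'\subseteq J_{s+1}$, and Lemma~\ref{lem:schedule} applies for all large $n$. It remains to choose $N=\Theta_r(m)$.
\end{proof}

The last construction needs a long chain of cliques with few accidental intersections. We use the following form of the Lov\'asz local lemma, which is \cite[Lemma~5.1.1]{AS} with weights equal to twice the probabilities. Suppose that each event in a finite family is mutually independent of all the others, except for some whose probabilities, together with its own, sum to at most $1/4$. Then with positive probability none of the events occurs.

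\begin{lemma}\label{lem:chain}
Let $1\le q<r$, $t\ge2r$, $0<\eps<1$, and $A=2/\eps+3$. For large $n$ and $N=\lfloor n^{q-\eps}\rfloor$, there are $t$-sets $X_1,\dots,X_N\subseteq[\lfloor n/2\rfloor]$ and $r$-sets $e_0,\dots,e_N$ with the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For $i\in[N]$, the sets $e_{i-1}$ and $e_i$ are disjoint subsets of $X_i$, and $X_i\cap X_{i+1}=e_i$ if $i<N$.
\item If $|i-j|\ge2$, then $|X_i\cap X_j|<q$.
\item For each $i\in[N]$ and each $Y\subseteq[n]$ of size $1$ or $t$, at most $A|Y|$ indices $j$ satisfy $|X_j\cap(X_i\cup Y)|\ge q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I_i=(i-1)(t-r)+[t]$. Consecutive intervals share $r$ elements and all other pairs are disjoint. Let $\psi$ be a uniformly random map from $\bigcup_{i\in[N]}I_i$ to $[\lfloor n/2\rfloor]$. Put $X_i=\psi(I_i)$, and let $e_{i-1}$ and $e_i$ be the images of the first and the last $r$ elements of $I_i$.

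There are two kinds of bad events. An event of the first kind says that $\psi$ is not injective on $I_i\cup I_{i+1}$. It has probability $O(1/n)$. An event of the second kind is given by $u\in\{0,1,t\}$, an index $i$, and a set $\Lambda$ of $a=\lfloor u/\eps\rfloor+1$ further indices, where no two members of $\Lambda\cup\{i\}$ are consecutive. It says that some $u$-set $Y$ satisfies $|X_j\cap(X_i\cup Y)|\ge q$ for all $j\in\Lambda$. By conditioning on $X_i$ and taking a union bound over $Y$, we see that its probability is $O(n^{u-qa})$.

For fixed $u$, a given index is involved in $O(N^a)$ events of the second kind. Their probabilities sum to $O(n^{u-\eps a})=o(1)$. Each bad event depends on the values of $\psi$ on boundedly many intervals, so the local lemma gives a map $\psi$ for which no bad event occurs.

Property~(1) follows from the events of the first kind, and~(2) from the case $u=0$. In~(3), at most $\lfloor|Y|/\eps\rfloor$ indices of each parity outside $\{i-1,i,i+1\}$ can qualify.
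\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(c)]
Let $q=2r-k$ and let $G$ be the complete $r$-graph on $t$ vertices, where $t$ is large in terms of $r$ and $\eps$. Take the sets from Lemma~\ref{lem:chain} and let $\cC$ consist of the complete $r$-graphs on $X_1,\dots,X_N$. By (1) and~(2),
\begin{equation}\label{eq:chain}
|e_i\cap X_j|<q\qquad\text{unless }j\in\{i,i+1\}.
\end{equation}
So giving $e_i$ the label $i$, and all other edges the label $0$, defines a schedule.

Let $C$ be a near-center of $\widehat H_s$. Every non-free edge $e$ satisfies $|e\cap V(C_e)|\ge q$. By~(3) with $Y=V(C)$, at most $At$ members of $\cC$ occur as $C_e$. They contain at most $At^2$ vertices in total, so at most $At^2$ edges are indirect. Choose $i$ such that $z=|X_i\cap V(C)|$ is largest. Then
\[
\binom tr\le1+At^2+At\binom zr.
\]
As $r\ge3$ and $t$ is large, this implies $z=\Omega_{r,\eps}(t^{1-1/r})$.

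Suppose that there is a vertex $y\in V(C)\setminus X_i$. Consider the $\binom z{r-1}$ edges of $C$ that consist of $y$ and $r-1$ vertices of $X_i$. By~(3) with $Y=\{y\}$, at most $A$ members of $\cC$ occur as $C_e$ for these edges, so at most $At$ of these edges are indirect. Each direct one lies in one of at most $A$ sets $X_j$ with $j\ne i$. Since $|X_i\cap X_j|\le r$, at most $Ar$ of them are direct. Therefore $\binom z{r-1}\le1+At+Ar$. But $\binom z{r-1}=\Omega_{r,\eps}(t^{(r-1)^2/r})$ and $(r-1)^2/r\ge4/3$, which is a contradiction for large $t$.

Hence $V(C)=X_i$ and $C\in\cC$. At least one of $e_{i-1}$ and $e_i$ is not free, and by~\eqref{eq:chain} it is direct. Thus $i-1\le s$, and Lemma~\ref{lem:schedule} gives $M_F(n)\ge N$.
\end{proof}

If $k=2r-1$, then $q=1$, and an injective map $\psi$ satisfies (1)--(3) with $N=\lfloor n/(2t)\rfloor$. So in this case the running time for large complete $r$-graphs is $\Theta(n)$.

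\section{Proof of Proposition~\ref{prop:small}}\label{sec:small}

Let $x$ be large. Choose primes $p_1,\dots,p_k\in[x,2x]$ that take $\lfloor k/2\rfloor$ distinct values, each at least twice. Let $P$ be the product of the distinct values and let $N=\sum_i(p_i-1)$. The vertex set consists of
\begin{itemize}
\item \emph{markers} $w_{i,y}$ and $w'_{i,y}$, for $i\in[k]$ and $y\in\ZZ_{p_i}$,
\item \emph{tokens} $z_{y,b}$, for $y\in\ZZ_N$ and $b\in\{0,1,2\}$, and
\item $(k-5)N$ \emph{spare} vertices.
\end{itemize}
There are $k(N+2)$ vertices in all. Let $F$ be a $k$-uniform perfect matching on this many vertices. It is the $k$-extension of the perfect matching on $t=2N+4\le4kx$ vertices. A $k$-set is added in the $F$-process exactly when its complement has a perfect matching.

For $\delta\in\{0,1\}$, the \emph{$\delta$-pairs} $\{w_{i,y},w'_{i,y+\delta}\}$ partition the markers into $N+k$ sets. The \emph{$\delta$-triples} $\{z_{y-\delta b,b}:b\in\{0,1,2\}\}$, indexed by $y\in\ZZ_N$, partition the tokens into $N$ sets. The $0$-triple with index $y$ meets the $1$-triples with indices $y$, $y+1$, and $y+2$. For non-empty $A\subseteq\ZZ_N$, the set $A+\{0,1,2\}$ either equals $\ZZ_N$ or has at least $|A|+2$ elements. Hence a family of disjoint triples containing both kinds has at most $N-2$ members.

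A \emph{static edge of type $\delta$} is the union of a $\delta$-pair, a $\delta$-triple, and any $k-5$ spare vertices. The \emph{moving edges} are
\[
g_{2j}=\{w'_{i,j}:i\in[k]\}\qquad\text{and}\qquad g_{2j+1}=\{w_{i,j}:i\in[k]\}\qquad(j\in\ZZ).
\]
Note that $g_j=g_{j'}$ if and only if $j\equiv j'\pmod{2P}$. Let $H_0$ consist of all static edges and $g_0$. We claim that $H_s$ consists of all static edges and the $g_j$ with $|j|\le s$. The running time is then $P\ge(t/(4k))^{\lfloor k/2\rfloor}$, as required.

The set $g_j\cup g_{j+1}$ is a union of $k$ of the $\delta$-pairs for some $\delta$, so its complement has a perfect matching of static edges. Thus the presence of either of $g_j$ and $g_{j+1}$ causes the other to be added.

Conversely, consider a matching of $N+1$ static or moving edges, and let $g$ be the uncovered $k$-set. There are $(k-2)N$ vertices that are not markers. Each static edge covers $k-2$ of them, and $2(k-2)>k$. So the matching has $N$ or $N-1$ static edges, and these all have the same type $\delta$.

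If there are $N$ static edges, then $k$ of the $\delta$-pairs are unused. The single moving edge $g_j$ takes one vertex from each of them, and so $g\in\{g_{j-1},g_{j+1}\}$.

If there are $N-1$ static edges, then $k+1$ of the $\delta$-pairs are unused, and each of the two moving edges meets $k$ of them. At least $k-1$ pairs therefore meet both. This means that the moving edges are $g_{2j+1}$ and $g_{2j'}$, where $j'\equiv j+\delta\pmod{p_i}$ for at least $k-1$ indices $i$. Each prime occurs at least twice, so the congruence holds for all $i$. Hence the two moving edges cover exactly $k$ of the $\delta$-pairs, and $g$ is a static edge. The claim follows by induction on $s$. \qed

\begin{thebibliography}{99}

\bibitem{AS} N.~Alon and J.~H.~Spencer, \emph{The probabilistic method}, 4th ed., Wiley, 2016.

\bibitem{BKPS} J.~Balogh, G.~Kronenberg, A.~Pokrovskiy, and T.~Szab\'o, \emph{The maximum length of $K_r$-bootstrap percolation}, arXiv:1907.04559.

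\bibitem{B} B.~Bollob\'as, \emph{Weakly $k$-saturated graphs}, Beitr\"age zur Graphentheorie (Kolloquium, Manebach, 1967), Teubner, Leipzig, 1968, 25--31.

\bibitem{BPRS} B.~Bollob\'as, M.~Przykucki, O.~Riordan, and J.~Sahasrabudhe, \emph{On the maximum running time in graph bootstrap percolation}, Electron. J. Combin. \textbf{24} (2017), no.~2, P2.16.

\bibitem{ER} P.~Erd\H os and R.~Rado, \emph{Intersection theorems for systems of sets}, J. London Math. Soc. \textbf{35} (1960), 85--90.

\bibitem{EJKL} A.~Espuny D\'iaz, B.~Janzer, G.~Kronenberg, and J.~Lada, \emph{Long running times for hypergraph bootstrap percolation}, arXiv:2209.02015.

\bibitem{FMS} D.~Fabian, P.~Morris, and T.~Szab\'o, \emph{Slow graph bootstrap percolation II: Accelerating properties}, J. Combin. Theory Ser. B \textbf{172} (2025), 44--79.

\bibitem{FMS26} D.~Fabian, P.~Morris, and T.~Szab\'o, \emph{Graph bootstrap percolation -- a discovery of slowness}, arXiv:2602.12736.

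\bibitem{HL} I.~Hartarsky and L.~Lichev, \emph{The maximal running time of hypergraph bootstrap percolation}, arXiv:2208.13489.

\bibitem{LNPS} W.~Liu, X.~Nie, S.~Piga, and B.~Sch\"ulke, \emph{Upper bounds on the running time of bootstrap percolation}, arXiv:2604.22630.

\bibitem{LSZ} W.~Liu, B.~Sch\"ulke, and X.~Zhang, \emph{Bootstrap percolation of extension hypergraphs}, arXiv:2604.04607.

\bibitem{M} K.~Matzke, \emph{The saturation time of graph bootstrap percolation}, arXiv:1510.06156.

\bibitem{NR} J.~A.~Noel and A.~Ranganathan, \emph{On the running time of hypergraph bootstrap percolation}, Electron. J. Combin. \textbf{30} (2023), no.~2, P2.46.

\end{thebibliography}

\end{document}
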